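\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{parskip}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lh}{\mathcal{H}^1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\osc}{osc}

\title{LEVEL SETS, KILLING FIELDS AND NORMS ON COHOMOLOGY OF CUSPED HYPERBOLIC $3$-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Han's two inequalities between the Thurston norm and the $L^2$-norm of an $L^2$ harmonic $1$-form on a cusped hyperbolic $3$-manifold, with a slightly better cusp constant. The proof uses no minimal surfaces and no series expansions. Its tools are the Bochner formula, the Gauss--Bonnet theorem, geodesic triangles, and the mean value and maximum principles.
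\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation and previous results}
The size of a first cohomology class of a hyperbolic $3$-manifold can be measured topologically, by the Thurston norm, or geometrically, by the $L^2$-norm of its harmonic representative. In finite volume, Mostow rigidity makes both of these topological invariants, and one would like an explicit comparison. Bergeron, \c{S}eng\"un and Venkatesh \cite{BSV} compared them on the finite covers of a fixed closed manifold, in their work on torsion in homology. Brock and Dunfield \cite[Theorem 1.2]{BD} then proved that
\[
\frac{\pi}{\sqrt{\vol(M)}}\|\cdot\|_{Th}\le\|\cdot\|_{L^2}\le\frac{10\pi}{\sqrt{\inj(M)}}\|\cdot\|_{Th}
\]
on $H^1(M;\R)$ whenever $M$ is closed and orientable. Han \cite{Han} extended this to the space $\lh$ of $L^2$ harmonic $1$-forms on a \emph{cusped} manifold, that is, one which is complete, noncompact and of finite volume.

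\subsection{Main theorem}
Write $\sys(M)$ for the least length of a closed geodesic in $M$. Each cusp has a maximal neighborhood, bounded by a flat torus. Let $d$ be the maximum of the intrinsic diameters of these tori.

\begin{theorem}[Han \cite{Han}]\label{main}
Let $M$ be an orientable cusped hyperbolic $3$-manifold. Every $\alpha\in\lh$ satisfies
\begin{equation}\label{mainineq}
\frac{\pi}{\sqrt{\vol(M)}}\|\alpha\|_{Th}\le\|\alpha\|_{L^2}\le
\max\Bigl\{\frac{10\pi\sqrt2}{\sqrt{\sys(M)}},\ 4.86\pi\sqrt{1+\frac{d^2}{2}}\Bigr\}\|\alpha\|_{Th}.
\end{equation}
\end{theorem}

We prove this with the smaller quantity $5\pi\sqrt{1+d^2/4}$ as the second entry of the maximum.

\subsection{A glimpse at the proof}
In \cite{Han}, both inequalities pass through least area surfaces. This requires their existence theory in cusped manifolds \cite{HW,CHMR}, area bounds for stable minimal surfaces, and the equality of the least area norm with an $L^1$-norm on cohomology. The analysis rests on the Hodge theory of \cite{Zucker,MP}, on Bessel expansions in the cusps, and on an estimate which \cite{BD} derives from a hypergeometric expansion. We need none of these. There are three changes.
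\begin{enumerate}
\item A harmonic $1$-form evaluated on a Killing field is a harmonic function. The ordinary mean value property then gives a pointwise estimate that is accurate enough for \eqref{mainineq} (Lemma~\ref{ball}).
\item That estimate gives $|\alpha|=o(z)$ at height $z$ in a cusp. Since $z^2$ is harmonic, this weak bound is enough for the maximum principle, which supplies everything we need near infinity (Lemmas~\ref{max} and~\ref{cusp}).
\item Least area surfaces are replaced by level sets of $\alpha$ in the left-hand inequality, and by geodesic triangles in the right-hand one.
\end{enumerate}

Several ideas are borrowed. The level set method is due to Stern \cite{Stern}; see \cite{BS} for manifolds with boundary and \cite{KS} for an application with cusps. For a hyperbolic metric, Stern's bound on the Thurston norm by scalar curvature has $2\pi/3$ in place of $\pi$. We reach $\pi$ by using the exact value of the Ricci term. Geodesic triangles were used to bound the $L^2$-norm on closed manifolds in \cite[Section 4]{BSV}. The subharmonic function $|df|^2+2f^2$ and its use on $\{z\ge\sqrt2\}$ come from \cite{Han}, and the orbit count near a short geodesic comes from \cite[Section 4]{BD}. All of these steps are proved below.

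Apart from textbook facts, we quote one result, the explicit Margulis number of Culler and Shalen (Theorem~\ref{margulis}). It is also used in \cite{BD,Han}, and it affects only the numerical factor $10\pi\sqrt2$.

\section{\texorpdfstring{$L^2$}{L2} Harmonic Forms and Their Dual Surfaces}
\subsection{Basic definitions}
Throughout, $M=\Gamma\backslash\Hy$ is oriented and cusped. It is the interior of a compact manifold $\overline M$ bounded by $\pi_1$-injective tori. For a compact surface $S$, let $\chi_-(S)$ be the sum of $\max\{-\chi,0\}$ over its components. The Thurston norm of an integral class in $H^1(M;\R)$ is the least value of $\chi_-$ on a dual, oriented, properly embedded surface in $\overline M$. It extends to a seminorm on $H^1(M;\R)$ \cite{Thurston}.

Since $M$ is complete, $\lh$ consists of the $L^2$ $1$-forms that are closed and coclosed \cite{deRham}. For $\alpha\in\lh$, we write $\|\alpha\|_{Th}$ for the Thurston norm of $[\alpha]$ and $\|\alpha\|_{L^p}$ for the $L^p$-norm of the function $|\alpha|$. We call $\alpha$ \emph{integral} if its periods are integers. With $\Delta=\operatorname{div}\nabla$, the Bochner formula reads
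\begin{equation}\label{bochner}
\tfrac12\Delta|\alpha|^2=|\nabla\alpha|^2-2|\alpha|^2.
\end{equation}

For each cusp, choose upper half-space coordinates $(x,y,z)$ in which its open maximal neighborhood is $\{z>1\}/\Lambda$, for a lattice $\Lambda$ of horizontal translations. Put
\[
\C=\{z\ge\sqrt2\}/\Lambda,\qquad \T_t=\{z=t\}/\Lambda.
\]
The torus $\T_t$ has diameter at most $d/t$. The sets $\C$ of different cusps may overlap, which does no harm. By maximality, some $\Gamma$-translate of $\{z>1\}$ is an open Euclidean ball of diameter $1$. Its $\Lambda$-translates are disjoint, which gives the classical bound (see \cite{Adams})
\begin{equation}\label{waist}
|\xi|\ge1\ \text{ for all nonzero }\xi\in\Lambda,\qquad\text{and hence}\qquad d\ge\tfrac12.
\end{equation}

\subsection{Killing fields and Hodge theory on cusped \texorpdfstring{$3$}{3}-manifolds}
In Euclidean space, one estimates the gradient of a harmonic function by averaging its partial derivatives. Killing fields let us do the same in $\Hy$. The result replaces the sharp inequality of \cite[Lemma 4.3]{BD}.

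\begin{lem}\label{ball}
Let $B\subset\Hy$ be an open ball with center $p$ and radius $r$, which projects at most $N$-to-one onto $B'\subset M$. Then for $\alpha\in\lh$,
\[
|\alpha_p|^2\le\frac{N}{v(r)}\int_{B'}|\alpha|^2,\qquad\text{where } v(r)=4\pi(r-\tanh r).
\]
\end{lem}
\begin{proof}
The lift of $\alpha$ to $\Hy$ is $df$ with $f$ harmonic, and we may assume $df_p\ne0$. Let $X$ be the Killing field of unit speed translation along the geodesic through $p$ in the direction of $\nabla f$. Its flow preserves harmonic functions, so $Xf$ is harmonic. The length of $X$ is the hyperbolic cosine of the distance to the geodesic, so $|X|\le\cosh s$ on the sphere $S_s$ of radius $s$ about $p$. The mean value property and the Cauchy--Schwarz inequality give
\[
|\alpha_p|^2=(Xf)(p)^2\le\frac{1}{4\pi\sinh^2s}\int_{S_s}(Xf)^2\le\frac{1}{4\pi\tanh^2s}\int_{S_s}|df|^2.
\]
Multiply by $4\pi\tanh^2s$, integrate over $0<s<r$, and use $\int_B|df|^2\le N\int_{B'}|\alpha|^2$.
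\end{proof}

Set $\rho=\log\sqrt2$. The ball of radius $\rho$ about a point at height $t\ge\sqrt2$ is a Euclidean ball of diameter $t/\sqrt2$ contained in $\{z>t/\sqrt2\}$. Two of its points have the same image in $M$ only if they differ by an element of $\Lambda$. By \eqref{waist}, it therefore projects $O(t^2)$-to-one, and injectively if $t=\sqrt2$. The integral of $|\alpha|^2$ over $\{z>t/\sqrt2\}/\Lambda$ tends to $0$ as $t\to\infty$. So Lemma~\ref{ball} gives
\begin{equation}\label{growth}
\max_{\partial\C}|\alpha|^2\le\frac{\|\alpha\|_{L^2}^2}{v(\rho)}
\qquad\text{and}\qquad
\max_{\T_t}|\alpha|=o(t)\ \text{ as }t\to\infty.
\end{equation}

\begin{lem}\label{max}
If $w$ is a smooth subharmonic function on $\C$ with $w=o(z^2)$, then $\sup_{\{z\ge t\}}w=\max_{\T_t}w$ for every $t\ge\sqrt2$.
\end{lem}
\begin{proof}
As $\Delta=z^2(\partial_x^2+\partial_y^2+\partial_z^2)-z\partial_z$, the function $z^2$ is harmonic. For $\epsilon>0$, the function $w-\epsilon z^2$ is subharmonic and tends to $-\infty$, so its maximum over $\{z\ge t\}$ is attained on $\T_t$. Let $\epsilon\to0$.
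\end{proof}

\begin{lem}\label{cusp}
Let $\alpha\in\lh$. In each cusp, $\int_{\T_t}*\alpha=0$ and $\alpha|_\C=df$, where $f$ attains its maximum on $\partial\C$ and tends uniformly to a constant as $z\to\infty$.
\end{lem}
\begin{proof}
The periods of $\alpha$ and $*\alpha$ on $\T_t$ do not depend on $t$. Lengths and areas on $\T_t$ scale as $t^{-1}$ and $t^{-2}$, so these periods vanish by \eqref{growth}. Thus $\alpha=df$ on $\C$, with $f$ harmonic. Since $|\partial_zf|\le|\alpha|/z\to0$, we have $f=o(z)$, and Lemma~\ref{max} applies to $\pm f$. Hence $f$ attains its maximum on $\partial\C$, and its oscillation satisfies
\[
\osc_{\{z\ge t\}}f=\osc_{\T_t}f\le\frac{d}{t}\,\max_{\T_t}|\alpha|\longrightarrow0.\qedhere
\]
\end{proof}

To reduce the theorem to integral forms, we need the following case of the results of \cite{Zucker,MP}. It now has a short proof.

\begin{lem}\label{hodge}
The map $\alpha\mapsto[\alpha]$ is an isomorphism from $\lh$ onto the kernel $V$ of $H^1(\overline M;\R)\to H^1(\partial\overline M;\R)$. In particular, $\lh$ is finite-dimensional and is spanned by integral forms.
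\end{lem}
\begin{proof}
By Lemma~\ref{cusp}, $[\alpha]\in V$. If $\alpha=df$ on all of $M$, the same lemma shows that the harmonic function $f$ attains a maximum on $M$, so $\alpha=0$.

Any class in $V$ has a compactly supported representative $\phi$. Let $\alpha$ be the component of $\phi$ that is $L^2$-orthogonal to $dC_c^\infty(M)$. Then $\alpha$ is weakly closed and coclosed, so $\alpha\in\lh$ by elliptic regularity. The difference $\phi-\alpha$ is an $L^2$-limit of exact forms, so it pairs to zero with every compactly supported closed $2$-form. By Poincar\'e duality, $[\alpha]=[\phi]$. Finally, $V$ is spanned by integral classes because the restriction map is defined over $\Z$.
\end{proof}

\subsection{Dual surfaces and the Thurston norm}
Let $\alpha\in\lh$ be integral. Then $\alpha=du$ for a map $u:M\to\R/\Z$, and we put $\Sigma_\theta=u^{-1}(\theta)$. By Lemma~\ref{cusp}, $u$ extends continuously to $\overline M$ and is constant on each boundary torus. Call $\theta$ \emph{good} if it is a regular value different from these constants. Almost every $\theta$ is good, by Sard's theorem. For good $\theta$, the set $\Sigma_\theta$ is a closed surface dual to $[\alpha]$, cooriented by $\nabla u$, on which $*\alpha$ restricts to $|\alpha|\,dA$. For measurable $\psi\ge0$, the coarea formula says
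\begin{equation}\label{coarea}
\int_0^1\Bigl(\int_{\Sigma_\theta}\psi\,dA\Bigr)d\theta=\int_M\psi\,|\alpha|.
\end{equation}

\begin{lem}\label{dual}
Let $\alpha\in\lh$ be integral.
\begin{enumerate}
\item[(a)] For every good $\theta$, we have $\|\alpha\|_{Th}\le-\chi(\Sigma_\theta)$.
\item[(b)] There is a closed oriented surface $F$ with a smooth map to $M$ such that $\chi_-(F)\le\|\alpha\|_{Th}$ and $\int_F*\alpha=\|\alpha\|_{L^2}^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The closed form $*\alpha$ has positive integral over each component of $\Sigma_\theta$. Since $\pi_2(M)=0$, no component is a sphere. So $\chi_-(\Sigma_\theta)=-\chi(\Sigma_\theta)$.

(b) Take a surface $S\subset\overline M$ realizing $\|\alpha\|_{Th}$. We close it up by attaching pieces that map into $\partial\overline M$ and are allowed to overlap. First cap each inessential boundary curve with a disk, which does not increase $\chi_-$. No component is now a disk, because the boundary tori are $\pi_1$-injective. The remaining curves on each torus are parallel, and their oriented sum is zero because $[\alpha]\in V$. Join them in oppositely oriented pairs by annuli. This does not change $\chi_-$, since every component involved has $\chi\le0$. Push the resulting closed surface $F$ into $M$ and smooth the map.

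For good $\theta$, the cycles $F$ and $\Sigma_\theta$ agree in $H_2(\overline M,\partial\overline M)$, so they differ in $H_2(M)$ by a combination of cusp tori. By Lemma~\ref{cusp},
\[
\int_F*\alpha=\int_{\Sigma_\theta}*\alpha=\int_{\Sigma_\theta}|\alpha|\,dA.
\]
Integrate in $\theta$ and apply \eqref{coarea} with $\psi=|\alpha|$.
\end{proof}

\section{Level Sets and Geodesic Triangles}
\subsection{Level sets and the \texorpdfstring{$L^1$}{L1}-norm}
The following is a variant of the argument of Stern \cite{Stern}.

\begin{prop}\label{lower}
If $\alpha\in\lh$ is integral, then $\pi\|\alpha\|_{Th}\le\|\alpha\|_{L^1}$.
\end{prop}
\begin{proof}
Put $h=|\alpha|$. Where $h>0$, let $\nu=\alpha/h$ and $Q=|\nabla\nu|^2$, so that $|\nabla\alpha|^2=|\nabla h|^2+h^2Q$. Set $Q=0$ where $h=0$. We claim that
\begin{equation}\label{energy}
\int_MhQ\le2\int_Mh.
\end{equation}
For $\epsilon>0$, let $h_\epsilon=\sqrt{h^2+\epsilon}$. This function is smooth, and it is integrable because $M$ has finite volume. Its gradient vanishes where $h=0$ and has length at most $|\nabla h|$ elsewhere. So \eqref{bochner} gives
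\[
\Delta h_\epsilon=\frac{|\nabla\alpha|^2-|\nabla h_\epsilon|^2-2h^2}{h_\epsilon}\ge\frac{h^2Q}{h_\epsilon}-2h.
\]
Fix a smooth nonincreasing function $\eta$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For large $j$, let $\eta_j=\eta(\log z-j)$ on the part $\{z\ge e^j\}$ of each cusp, and $\eta_j=1$ elsewhere. The functions $\Delta\eta_j$ are uniformly bounded and their supports leave every compact set. Therefore
\[
\int_M\eta_j\frac{h^2Q}{h_\epsilon}\le2\int_Mh+\int_Mh_\epsilon\,\Delta\eta_j,
\]
and the last term tends to $0$ as $j\to\infty$. Letting $j\to\infty$ and then $\epsilon\to0$ proves \eqref{energy}, by monotone convergence.

For good $\theta$, the second fundamental form $A$ of $\Sigma_\theta$ is a restriction of $\nabla\nu$. By the Gauss equation, the curvature $K$ of $\Sigma_\theta$ satisfies
\[
-K=1-\det A\le1+\tfrac12|A|^2\le1+\tfrac12Q.
\]
Lemma~\ref{dual}(a) and the Gauss--Bonnet theorem give $2\pi\|\alpha\|_{Th}\le\int_{\Sigma_\theta}(1+\frac12Q)\,dA$. Integrating in $\theta$ and using \eqref{coarea} and \eqref{energy}, we obtain
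\[
2\pi\|\alpha\|_{Th}\le\int_Mh+\frac12\int_MhQ\le2\int_Mh.\qedhere
\]
\end{proof}

\subsection{Geodesic triangles and the \texorpdfstring{$L^2$}{L2}-norm}
Here we use the straightening construction of Gromov and Thurston, as in \cite[Section 4]{BSV}.

\begin{prop}\label{upper}
If $\alpha\in\lh$ is integral and bounded, then $\|\alpha\|_{L^2}^2\le2\pi\|\alpha\|_{L^\infty}\|\alpha\|_{Th}$.
\end{prop}
\begin{proof}
By Lemma~\ref{dual}(b), it is enough to show that
\begin{equation}\label{straight}
\int_F*\alpha\le2\pi\chi_-(F)\,\|\alpha\|_{L^\infty}
\end{equation}
for every closed, connected, oriented surface $F$ mapped to $M$. If $F$ is a sphere, the integral is zero. Otherwise $F$ has a one-vertex triangulation with $2\chi_-(F)+2$ triangles. Homotope the map so that each edge is geodesic and each triangle lifts to a possibly degenerate geodesic triangle in $\Hy$. The integral is unchanged, and each triangle has area at most $\pi$. Hence
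\[
\int_F*\alpha\le2\pi\bigl(\chi_-(F)+1\bigr)\|\alpha\|_{L^\infty}.
\]
Passing to a connected $n$-fold cover of $F$ multiplies both the integral and $\chi_-$ by $n$. Divide by $n$ and let $n\to\infty$ to get \eqref{straight}.
\end{proof}

\section{The \texorpdfstring{$L^\infty$}{L infinity}-norm and the Proof of the Main Theorem}
\subsection{From the \texorpdfstring{$L^2$}{L2}-norm to the \texorpdfstring{$L^\infty$}{L infinity}-norm}
A cusped manifold is the interior of a Haken manifold with positive first Betti number, so the following is a special case of \cite[Theorem 1.1]{CS}.

\begin{theorem}[Culler--Shalen]\label{margulis}
Let $\Gamma\backslash\Hy$ be an orientable cusped manifold, and let $\mu=0.29$. If two elements of $\Gamma$ move the same point of $\Hy$ by less than $\mu$, then they commute.
\end{theorem}

We need two values of the function $v$ from Lemma~\ref{ball}:
\begin{equation}\label{values}
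v(\rho)=4\pi\bigl(\log\sqrt2-\tfrac13\bigr)=0.166\ldots>\frac{4}{25},\qquad
v(\mu/2)=0.0126\ldots>\frac{\mu}{25}.
\end{equation}

\begin{prop}\label{sup}
Every $\alpha\in\lh$ satisfies
\[
\|\alpha\|_{L^\infty}^2\le\max\Bigl\{\frac{50}{\sys(M)},\ \frac{25}{4}\Bigl(1+\frac{d^2}{4}\Bigr)\Bigr\}\|\alpha\|_{L^2}^2.
\]
\end{prop}
\begin{proof}
Normalize so that $\|\alpha\|_{L^2}=1$, and write $\ell=\sys(M)$.

\emph{Inside a cusp.} Let $m=\max_{\partial\C}|\alpha|$. Then $m^2\le25/4$ by \eqref{growth} and \eqref{values}. Write $\alpha=df$ on $\C$ as in Lemma~\ref{cusp}. The oscillation of $f$ on $\partial\C$ is at most $md/\sqrt2$, so after adding a constant we have $2f^2\le m^2d^2/4$ there. Following \cite{Han}, put $w=|\alpha|^2+2f^2$. By \eqref{bochner} and the identity $\Delta f^2=2|\alpha|^2$, we have $\Delta w=2|\nabla\alpha|^2\ge0$. Also $w=o(z^2)$, by \eqref{growth} and the boundedness of $f$. Lemma~\ref{max} now gives
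\[
|\alpha|^2\le\max_{\partial\C}w\le\frac{25}{4}\Bigl(1+\frac{d^2}{4}\Bigr)\quad\text{on }\C.
\]

\emph{Outside the cusps.} Let $p\in\Hy$ project to a point lying in none of the sets $\C$. A loxodromic element of $\Gamma$ moves $p$ by at least $\ell$. A parabolic element is conjugate in $\Gamma$ to a translation $\xi$ in one of the lattices $\Lambda$, and every point of $\Gamma p$ has height $z<\sqrt2$ in the corresponding coordinates. By \eqref{waist}, it moves $p$ by a distance $\delta$ with
\[
\sinh\frac\delta2=\frac{|\xi|}{2z}\ge\frac1{2\sqrt2}=\sinh\rho,
\]
that is, by at least $2\rho$.

If $\ell\ge\mu$, use the ball about $p$ of radius $\min\{\ell/2,\rho\}$, which embeds in $M$. Since $v$ is convex and $v(0)=0$, we have $v(\ell/2)\ge(\ell/\mu)\,v(\mu/2)>\ell/25$. Lemma~\ref{ball} gives $|\alpha_p|^2\le\max\{25/\ell,\,25/4\}$.

If $\ell<\mu$, use the ball $B$ about $p$ of radius $\mu/2$, and count as in \cite{BD}. The nontrivial $\gamma\in\Gamma$ with $\gamma B\cap B\ne\emptyset$ move $p$ by less than $\mu<2\rho$. They are therefore loxodromic, and they commute by Theorem~\ref{margulis}. If there are none, $B$ embeds. Otherwise they share an axis. Nearest point projection to this axis sends $B$ into an interval of length $\mu$, and it sends distinct points of $B$ with the same image in $M$ to points at least $\ell$ apart. So we may take $N\le1+\mu/\ell\le2\mu/\ell$ in Lemma~\ref{ball}, and \eqref{values} gives $|\alpha_p|^2\le50/\ell$.
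\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{hodge}, rational multiples of integral forms are dense in the finite-dimensional space $\lh$. Both norms are homogeneous and continuous, so we may assume that $\alpha$ is integral and nonzero.

Proposition~\ref{lower} and the Cauchy--Schwarz inequality give
\[
\pi\|\alpha\|_{Th}\le\|\alpha\|_{L^1}\le\sqrt{\vol(M)}\,\|\alpha\|_{L^2},
\]
which is the left-hand inequality. Inserting Proposition~\ref{sup} into Proposition~\ref{upper} and dividing by $\|\alpha\|_{L^2}$ gives
\[
\|\alpha\|_{L^2}\le\max\Bigl\{\frac{10\pi\sqrt2}{\sqrt{\sys(M)}},\ 5\pi\sqrt{1+\frac{d^2}{4}}\Bigr\}\|\alpha\|_{Th}.
\]
This implies the right-hand inequality, because $d\ge1/2$ by \eqref{waist}, and so
\[
\frac{1+d^2/4}{1+d^2/2}\le\frac{17}{18}<\Bigl(\frac{4.86}{5}\Bigr)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
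\bibitem{Adams} C. Adams, \emph{Waist size for cusps in hyperbolic $3$-manifolds}, Topology 41 (2002), 257--270.
\bibitem{BSV} N. Bergeron, M. H. \c{S}eng\"un and A. Venkatesh, \emph{Torsion homology growth and cycle complexity of arithmetic manifolds}, Duke Math. J. 165 (2016), 1629--1693.
\bibitem{BS} H. Bray and D. Stern, \emph{Scalar curvature and harmonic one-forms on three-manifolds with boundary}, arXiv:1911.06803.
\bibitem{BD} J. Brock and N. Dunfield, \emph{Norms on the cohomology of hyperbolic $3$-manifolds}, Invent. Math. 210 (2017), 531--558.
\bibitem{CHMR} P. Collin, L. Hauswirth, L. Mazet and H. Rosenberg, \emph{Minimal surfaces in finite volume noncompact hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. 369 (2017), 4293--4309.
\bibitem{CS} M. Culler and P. Shalen, \emph{Margulis numbers for Haken manifolds}, Israel J. Math. 190 (2012), 445--475.
\bibitem{deRham} G. de Rham, \emph{Differentiable Manifolds}, Springer, 1984.
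\bibitem{Han} X. H. Han, \emph{Harmonic forms, minimal surfaces and norms on cohomology of hyperbolic $3$-manifolds}, arXiv:2011.14457.
\bibitem{HW} Z. Huang and B. Wang, \emph{Closed minimal surfaces in cusped hyperbolic three-manifolds}, Geom. Dedicata 189 (2017), 17--37.
\bibitem{KS} I. Kim and H. Sun, \emph{On the degree of a finite cover which fibers over circle}, arXiv:2109.10421.
\bibitem{MP} R. Mazzeo and R. Phillips, \emph{Hodge theory on hyperbolic manifolds}, Duke Math. J. 60 (1990), 509--559.
\bibitem{Stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022), 259--269.
\bibitem{Thurston} W. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.
\bibitem{Zucker} S. Zucker, \emph{$L_2$ cohomology of warped products and arithmetic groups}, Invent. Math. 70 (1982), 169--218.
\end{thebibliography}

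\end{document}
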